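\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\FP}{FP}

\begin{document}

\title{Factorability, Norms and Quadratic Normalisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He\ss{} and Ozornova showed that the homology of a factorable monoid is computed by a complex spanned by the everywhere unstable tuples of generators. We prove this with an arbitrary well-founded norm in place of the word length, so that normal forms need not be shortest words and relations may have any length. We also obtain resolutions of finite type under weaker axioms. Finally, we show that the theorem does not extend to quadratic normalisations of class $(4,4)$: one of these, on $17$ letters, presents a monoid whose third homology has infinite rank.
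\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article asks what a normal form has to satisfy in order to provide a small complex for the homology of a monoid.

Two sufficient conditions are well known. The first is the existence of a complete rewriting system. By the theorem of D.~Anick, J.~Groves and C.~Squier, a monoid with a finite complete rewriting system is of type $\FP_\infty$ (see \cite{Anick}, \cite{Brown}, \cite{Kobayashi}, \cite{Squier}). The second is factorability, introduced for groups by C.-F.~B\"odigheimer and B.~Visy and developed further by R.~Wang and A.~He\ss{} (see \cite{Visy}, \cite{Wang}, \cite{HO}). Here a map $\eta$ writes each element $x\neq1$ as $\overline{x}x'$, where $x'$ is a generator and the word lengths add up. A.~He\ss{} and V.~Ozornova proved in \cite{HO} that the homology of a factorable monoid is computed by a complex whose basis consists of the everywhere unstable tuples of generators. They also showed that the associated rewriting system need not be noetherian.

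The use of the word length is a serious restriction. It forces normal forms to be shortest words and defining relations to have length at most $4$. We replace it by a norm with values in any well-founded partially ordered monoid (Definitions \ref{DefNorm} and \ref{DefFact}). Our main result is the following (see Theorem \ref{Resolution}):

\begin{Main}
Let $(M,\E,\eta)$ be factorable with respect to an arbitrary norm. Then $\Z M$ has a resolution by free $\Z M$-bimodules with bases
\[
\{[m_n|\ldots|m_1]\mid m_i\in\E,\ (m_{i+1},m_i)\text{ unstable for all }i\}.
\]
In particular, a complex of free abelian groups with these bases computes the homology of $M$. If $(M,\E,\eta)$ is only weakly factorable, the same holds with the bases $(\E\cup\{1\})^n$.
\end{Main}

For the word length, the first part gives the theorem of He\ss{} and Ozornova. It also contains the Anick--Groves--Squier finiteness theorem, since every monoid with a finite complete rewriting system is factorable for a suitable norm and a finite set $\E$. The Baumslag--Solitar group $BS(1,2)$ is such a monoid, and it is not factorable for the word length of any finite generating set.

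Some refinements were already known for the word length. R.~Gray and B.~Steinberg \cite{GS} deduced two-sided finiteness properties from the matching of \cite{HO}. V.~Lebed \cite{Lebed} treated Hochschild homology in the case of idempotent braidings. Visy and Wang used weak factorability to concentrate the homology of the graded pieces of the bar complex in their top degree. Our proof shares with theirs the passage to an associated graded object, but it needs neither the bar complex nor a matching. Differential and contraction are built together, as in \cite{Anick}, \cite{Kobayashi} and \cite{DL}. The main observation is that, over the graded ring, a single application of $\eta$ is already a contraction.

Factorability says that the last letter of the normal form of $x$ suffices to compute $\eta(xz)$, up to terms of smaller norm. For finiteness, any bounded number of letters will do, and the bound may depend on $z$. We then say that $\eta$ has finite range (see Theorem \ref{FiniteRange}):

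\begin{Main}
Let $\eta$ be a factorization map on a normed monoid $M$, with $\E$ finite and with normal forms closed under suffixes. If $\eta$ has finite range, then $\Z M$ has a resolution by finitely generated free bimodules.
\end{Main}

One would like to drop such conditions altogether. The natural setting is that of the quadratic normalisations of P.~Dehornoy and Y.~Guiraud \cite{DG}. These have a class $(m,n)$, which counts the steps needed to normalise a word of length three. Dehornoy and Guiraud proved that rewriting is noetherian in class $(4,3)$, but not always in class $(4,4)$. A.~\DJ uri\'c \cite{Djuric} showed that factorability structures give normalisations of class $(5,4)$, and proposed extending the homological results to higher classes. We show that this is impossible without further hypotheses (see Theorem \ref{Counterexample} and Corollary \ref{Threshold}):

\begin{Main}
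There is a quadratic normalisation of class $(4,4)$ on $17$ letters whose monoid $M$ has $H_3(M;\Z)$ of infinite rank. Consequently, the small complex exists for all quadratic normalisations of class $(m,n)$ if and only if $\min(m,n)\leq3$.
\end{Main}

In particular, no other choice of generators or cells gives a complex of finite type for this monoid.

The article is organized as follows. Section \ref{SecDef} contains the definitions. In Section \ref{SecLift}, we lift resolutions from the graded ring to the monoid ring. The first two theorems are proved in Sections \ref{SecComplex} and \ref{SecRange}. Section \ref{SecRewriting} treats complete rewriting systems and gives examples, and Section \ref{SecCounter} contains the counterexample.

\section{Norms and Factorability: Basic Definitions}\label{SecDef}

In this section, we adapt the definitions of \cite{HO} to general norms. Let $\Gamma$ be a monoid with a strict partial order $\prec$. We assume that there are no infinite descending chains, and that $\gamma\prec\gamma'$ implies $\delta\gamma\prec\delta\gamma'$ for all $\delta\in\Gamma$.

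\begin{Definition}\label{DefNorm}
A \textbf{norm} on a monoid $M$ is a map $N\colon M\to\Gamma$ with the following properties:
\begin{enumerate}
\item[(N1)] $N(1)=1$, and $1\prec N(x)$ for $x\neq1$.
\item[(N2)] For all $x,y\in M$, either $N(xy)=N(x)N(y)$, or
\[
N(xy)\delta\prec N(x)N(y)\delta\quad\text{for all }\delta\in\Gamma.
\]
\end{enumerate}
In the first case of (N2), the pair $(x,y)$ is called \textbf{geodesic}.
\end{Definition}

The word length is a norm with values in $(\mathbb{N},+)$. Given any norm, let $A$ be the free abelian group on $M$, with the bilinear product
\[
x*y=\begin{cases}xy&\text{if $(x,y)$ is geodesic,}\\0&\text{otherwise.}\end{cases}
\]
Define $\varepsilon\colon A\to\Z$ by $\varepsilon(1)=1$ and $\varepsilon(x)=0$ for $x\in M\setminus\{1\}$.

\begin{Lemma}
$A$ is an associative ring with unit $1$, and $\varepsilon$ is a ring homomorphism.
\end{Lemma}

\begin{proof}
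We have
\begin{align*}
N(xyz)&\preceq N(xy)N(z)\preceq N(x)N(y)N(z),\\
N(xyz)&\preceq N(x)N(yz)\preceq N(x)N(y)N(z),
\end{align*}
and each step is an equality exactly when the pair concerned is geodesic. So both triple products equal $xyz$ if $N(xyz)=N(x)N(y)N(z)$, and both vanish otherwise. If $x*y=1$, then $1\preceq N(x)\preceq N(x)N(y)=1$, and hence $x=y=1$.
\end{proof}

\begin{Definition}
Let $M$ be a normed monoid and $\E\subset M\setminus\{1\}$. A \textbf{factorization map} is a map $\eta\colon M\to M\times M$, $x\mapsto(\overline{x},x')$, such that
\[
x=\overline{x}*x',\qquad x'\in\E\ \text{ for }x\neq1,\qquad \eta(e)=(1,e)\ \text{ for }e\in\E.
\]
A pair $(x,y)$ is \textbf{stable} if $\eta(xy)=(x,y)$, and \textbf{unstable} otherwise.
\end{Definition}

Note that $\eta(1)=(1,1)$, and that $N(\overline{x})\prec N(x)$ for $x\neq1$. Hence the recursion $\NF(x)=\NF(\overline{x})\,x'$, with $\NF(1)$ empty, assigns to every element a word in $\E$, its \textbf{normal form}.

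Put $\E^+=\E\cup\{1\}$. We also regard $\eta$ as the additive map $A\to A\otimes\Z\E^+$ sending $x$ to $\overline{x}\otimes x'$. The ring $A$ acts on the first tensor factor.

\begin{Definition}\label{DefFact}
The triple $(M,\E,\eta)$ is \textbf{weakly factorable} with respect to $N$ if
\begin{equation}\tag{WF}
\eta(x*y)=\overline{x}*\eta(x'*y)\qquad\text{for all }x,y\in M.
\end{equation}
It is \textbf{factorable} with respect to $N$ if, in addition,
\begin{equation}\tag{R}
\text{the pair }\bigl((\overline{x})',x'\bigr)\text{ is stable for all }x\in M.
\end{equation}
\end{Definition}

\begin{remark}
Let $N$ be the word length in $\E$. Then (WF) is the graded commutativity of the diagram of the same name in \cite{HO}, on all of $M\times M$ (see \cite[Remark 2.4]{HO}). Condition (R) is one implication of the Recognition Principle, and the other implication follows from (WF). By \cite[Theorem 2.9]{HO}, we therefore recover exactly the factorable monoids of that article.
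\end{remark}

\section{Main Lemma for Lifting Resolutions}\label{SecLift}

Our aim here is to reduce everything to the ring $A$. The argument is a standard perturbation in the manner of \cite{Anick} and \cite{Kobayashi}. We give it in full, since our order is only partial and only left invariant.

\begin{Definition}
Let $C_n$, $n\geq0$, be sets whose elements $c$ have degrees $|c|\in\Gamma$, where $C_0$ consists of one element $[\,]$ of degree $1$. Let $F_n$ be the free left $A$-module on $C_n$, and give $xc$ the degree $N(x)|c|$. Let $F_{-1}=\Z$, placed in degree $1$, with $A$ acting through $\varepsilon$. A \textbf{graded resolution} with bases $C_n$ consists of $A$-linear maps $d\colon F_n\to F_{n-1}$ with $d[\,]=1$ and additive maps $s\colon F_n\to F_{n+1}$, all preserving degrees, such that
\[
dd=0\qquad\text{and}\qquad ds+sd=\id
\]
on $F_n$ for $n\geq-1$. Here $d=0$ on $F_{-1}$.
\end{Definition}

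\begin{Lemma}\label{Lifting}
Suppose that a normed monoid $M$ has a graded resolution with bases $C_n$. Then $\Z M$ has a resolution by free bimodules with bases $C_n$. The trivial module $\Z$ has free left and right resolutions with the same bases, and a complex with terms $\Z C_n$ computes $H_*(M;\Z)$.
\end{Lemma}

\begin{proof}
Put $P_n=\Z M\otimes\Z C_n\otimes\Z M$ and $P_{-1}=\Z M$. As right $\Z M$-modules, we identify $P_n$ with $F_n\otimes\Z M$, and we extend $d$ and $s$ accordingly. The right-hand factor does not contribute to the degree. Call an additive map \emph{lowering} if it sends each element of the obvious $\Z$-basis to a combination of basis elements of strictly smaller degree.

We construct bimodule maps $\partial$ and right linear maps $S$ such that
\[
\partial\partial=0,\qquad \partial S+S\partial=\id,\qquad \partial-d\text{ and }S-s\text{ are lowering}.
\]
We begin with $\partial(x[\,]y)=xy$ on $P_0$ and $S(y)=[\,]y$ on $P_{-1}$. Here $\partial-d$ is lowering by (N1).

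Assume that $\partial$ has been defined up to $P_n$ and $S$ up to $P_{n-1}$. Put $\Theta=\id-S\partial$ on $P_n$. Then $\partial\Theta=S\partial\partial=0$, and $\Theta$ fixes every cycle. Moreover, $\Theta-(\id-sd)$ is lowering. Define the bimodule map $\partial$ on $P_{n+1}$ by
\[
\partial c=\Theta(dc),\qquad c\in C_{n+1}.
\]
Then $\partial\partial=0$.

We check that $\partial-d$ is lowering on an element $xc$. Since $(\id-sd)dc=dc$, each term $ubv$ of $\partial c-dc$ satisfies $N(u)|b|\prec|c|$. After multiplication by $x$, its degree is
\[
N(xu)|b|\preceq N(x)N(u)|b|\prec N(x)|c|.
\]
For a term $ub$ of $dc$, the elements $(xu)b$ and $(x*u)b$ differ only if $(x,u)$ is not geodesic. In that case the second is zero, and the first has degree $\prec N(x)|c|$ by (N2). This proves the claim.

It follows that $\rho=\Theta-\partial s$ is lowering on $P_n$, because $\id-sd-ds=0$. As the order is well-founded, every element of $P_n$ is killed by a power of $\rho$. So we can define
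\[
S=s(\id+\rho+\rho^2+\cdots)\colon P_n\to P_{n+1},
\]
and $S-s$ is lowering. The image of $\rho$ consists of cycles, so $\Theta\rho=\rho$. Therefore
\[
\partial S=(\Theta-\rho)(\id+\rho+\rho^2+\cdots)=\Theta=\id-S\partial.
\]
This completes the induction.

The augmented complex $P_*$ is exact, bounded below, and free on either side. It is thus contractible on either side, and remains exact after tensoring with $\Z$ on that side. This gives the remaining statements.
\end{proof}

\section{Chain Complex for Normed Factorable Monoids}\label{SecComplex}

We can now prove the main result.

\begin{Theorem}\label{Resolution}
Let $M$ be a normed monoid with a factorization map $\eta$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $(M,\E,\eta)$ is factorable, and $C_n$ is the set of tuples $[m_n|\ldots|m_1]$ in $\E^n$ with all pairs $(m_{i+1},m_i)$ unstable.
\item[(b)] $(M,\E,\eta)$ is weakly factorable, and $C_n=(\E^+)^n$.
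\end{enumerate}
Then $\Z M$ has a resolution by free bimodules with bases $C_n$, and a complex with terms $\Z C_n$ computes the homology of $M$.
\end{Theorem}

\begin{proof}
By Lemma \ref{Lifting}, it suffices to construct a graded resolution. Give $[m_n|\ldots|m_1]$ the degree $N(m_n)\cdots N(m_1)$. We write $[e|c]$ for the tuple $c$ with $e$ added on the left, and we read it as $0$ if it is not a basis element. Put $s(1)=[\,]$ on $F_{-1}$, and
\[
s(xc)=\overline{x}\,[x'|c]\qquad\text{for }x\in M,\ c\in C_n.
\]
Define $d$ recursively. Once it is known on $F_n$, put $\theta=\id-sd$ on $F_n$, and
\[
d[e|c]=\theta(ec)\qquad\text{for }[e|c]\in C_{n+1}.
\]
All these maps preserve degrees.

The axioms enter in two places. First, apply to (WF) the $A$-linear map $u\otimes e\mapsto u[e|b]$, for $b\in C_n$. This gives
\begin{equation}\label{Local}
s(x*p)=\overline{x}*s(x'*p)\qquad\text{for }x\in M,\ p\in F_n,\ n\geq0.
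\end{equation}
Second, in case (a) we have $ss=0$. Indeed, $ss(1)=[1]=0$, and $ss(xc)$ is a multiple of $[(\overline{x})'|x'|c]$, which vanishes by (R).

We show $ds+sd=\id$ on $F_n$ by induction. This is clear for $n=-1$. For $n=0$, it follows from $d[e]=e[\,]$ for $e\in\E$ and $d[1]=0$. Let $n\geq1$ and $c\in C_n$. By \eqref{Local}, applied to $p=dc$, we have
\[
\theta(xc)=\overline{x}*\theta(x'c).
\]
If $[x'|c]\in C_{n+1}$, the right-hand side is $ds(xc)$, as required.

Otherwise we are in case (a) and $s(xc)=0$, so it suffices to show $\theta(x'c)=0$. Write $c=[m|b]$. Either $x'=1$ or the pair $(x',m)$ is stable, and in both cases $\eta(x'*m)=x'\otimes m$. Thus $x'c=sq$ for $q=(x'*m)b\in F_{n-1}$. The induction hypothesis gives
\[
\theta(x'c)=s(q-dsq)=ssdq=0.
\]

Finally, $dd[e|c]=d\theta(ec)=sdd(ec)$, so $dd=0$ by another induction.
\end{proof}

\begin{remark}
The differential can be computed. Let $f_i$ replace the entries $(x_{i+1},x_i)$ of a tuple by $\eta(x_{i+1}*x_i)$. In case (a), unwinding the recursion gives
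\[
d[m_n|\ldots|m_1]=\sum_{j=1}^n(-1)^{n-j}f_{n-1}\cdots f_j(m_n,\ldots,m_1),
\]
where the left-most entry of each tuple is read as a coefficient. The proof of Lemma \ref{Lifting} then yields $\partial$ by a finite recursion involving no choices.
\end{remark}

\section{Factorization Maps of Finite Range}\label{SecRange}

In this section, we weaken (WF). We assume throughout that $\E$ is finite and that every suffix of a normal form is a normal form. The latter is true for factorable monoids, where (WF) and (R) show that the normal forms are exactly the words in which all consecutive pairs are stable.

The \textbf{$k$-cut} of $x\in M$ is the pair $(y,w)$ with $\NF(x)=\NF(y)\NF(w)$, where $\NF(w)$ consists of the last $k$ letters of $\NF(x)$, or of all letters if there are fewer than $k$.

\begin{Definition}
An additive map $\varphi$ from $A$ to a left $A$-module has \textbf{range $k$} if $\varphi(x)=y*\varphi(w)$ for every $x\in M$ with $k$-cut $(y,w)$. It has \textbf{finite range} if it has range $k$ for some $k$. We say that $\eta$ is a \textbf{factorization map of finite range} if $x\mapsto\eta(x*z)$ has finite range for every $z\in M$.
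\end{Definition}

Thus (WF) says that all the maps $x\mapsto\eta(x*z)$ have range $1$. A map of range $k$ has range $l$ for every $l\geq k$. Finite range is therefore preserved by finite sums. It is also preserved by postcomposition with $A$-linear maps.

\begin{Lemma}\label{Translate}
Let $\eta$ be a factorization map of finite range. If $\varphi$ has finite range, then so does $x\mapsto\varphi(x*z)$ for every $z\in M$.
\end{Lemma}

\begin{proof}
Define $\sigma_k\colon A\to A\otimes(\Z\E^+)^{\otimes k}$ by $\sigma_0=\id$ and $\sigma_k=(\sigma_{k-1}\otimes\id)\eta$. A map $\varphi$ of range $k$ is the composite of $\sigma_k$ with the $A$-linear map
\[
y\otimes e_k\otimes\cdots\otimes e_1\longmapsto y*\varphi(e_k*\cdots*e_1).
\]
So it suffices to treat $\varphi=\sigma_k$. We use induction on $k$, for all $z$ at once. For $k=0$, the map $x\mapsto x*z$ has range $0$.

Let $k\geq1$, and let $x\mapsto\eta(x*z)$ have range $l$. If $(y,w)$ is the $l$-cut of $x$, then
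\[
\sigma_k(x*z)=\psi_w(y),\qquad\text{where }\psi_w(y)=(\sigma_{k-1}\otimes\id)\bigl(y*\eta(w*z)\bigr).
\]
Each $\psi_w$ has finite range by induction. Only finitely many $w$ occur, so these maps have a common range $j$. Let $(y_1,w_1)$ be the $j$-cut of $y$. Then $(y_1,w_1w)$ is the $(j+l)$-cut of $x$, and $(w_1,w)$ is the $l$-cut of $w_1w$. Hence
\[
\sigma_k(x*z)=\psi_w(y)=y_1*\psi_w(w_1)=y_1*\sigma_k\bigl((w_1w)*z\bigr).
\]
So the map has range $j+l$.
\end{proof}

\begin{Theorem}\label{FiniteRange}
Let $\eta$ be a factorization map of finite range on a normed monoid $M$, with $\E$ finite and with normal forms closed under suffixes. Then $\Z M$ has a resolution by finitely generated free bimodules. In particular, $M$ is of type left and right $\FP_\infty$.
\end{Theorem}

\begin{proof}
We construct a graded resolution with finite bases, such that $x\mapsto s(xc)$ has finite range for every basis element $c$. We start with $d[\,]=1$ and $s(1)=[\,]$.

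Suppose that $d$ is defined up to $F_n$ and $s$ up to $F_{n-1}$, and put $\theta=\id-sd$ on $F_n$. For $c\in C_n$, the map
\[
x\longmapsto\theta(xc)=xc-s(x*dc)
\]
has finite range. For $n\geq1$ this follows from Lemma \ref{Translate}. For $n=0$ it is the map $x\mapsto(x-\varepsilon(x))[\,]$, which has range $1$. Choose a range $k$ common to all $c\in C_n$.

Let $C_{n+1}$ be the finite set of symbols $[w|c]$, of degree $N(w)|c|$, where $c\in C_n$ and $\NF(w)$ has at most $k$ letters. Put
\[
d[w|c]=\theta(wc),\qquad s(xc)=y[w|c]\quad\text{if $(y,w)$ is the $k$-cut of }x.
\]
These maps preserve degrees, and $x\mapsto s(xc)$ has range $k$. By the choice of $k$, we have $ds(xc)=y*\theta(wc)=\theta(xc)$. Also $d\theta=sdd=0$, so $dd=0$. Now Lemma \ref{Lifting} applies.
\end{proof}

\section{Factorability Structures from Rewriting Systems}\label{SecRewriting}

We show next that the passage to general norms enlarges the class of monoids covered. A rewriting system is \textbf{convergent} if it is noetherian and each equivalence class contains exactly one irreducible word. Complete systems are convergent.

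\begin{Prop}\label{Rewriting}
Let $M$ be given by a convergent rewriting system on an alphabet $X$, with left sides of length at most $k+1$, where $k\geq1$. Let $\E$ be the set of elements whose irreducible word has between $1$ and $k$ letters. Then there are a norm and a factorization map $\eta$ for which $(M,\E,\eta)$ is factorable.
\end{Prop}

\begin{proof}
Take $\Gamma=X^*$. Write $\gamma\prec\gamma'$ if $\gamma$ arises from $\gamma'$ by a non-empty sequence of rewritings and deletions of the last letter. This relation is left invariant. An infinite descending chain would contain infinitely many rewritings, and by retaining the deleted letters we would obtain an infinite rewriting sequence. So $\prec$ is a well-founded order.

Let $N(x)$ be the irreducible word for $x$. Then (N1) is clear, and (N2) holds because $N(x)N(y)$ either is irreducible or rewrites to $N(xy)$.

Let $x'$ be represented by the last $k$ letters of $N(x)$, or by all letters if there are fewer, and $\overline{x}$ by the rest. This is a factorization map satisfying (R). Condition (WF) is trivial if $\overline{x}=1$. Otherwise $N(x')$ has $k$ letters, so any left side occurring in $N(x)N(y)$ lies inside $N(x')N(y)$. Thus $x*y=0$ if and only if $x'*y=0$. If these products are non-zero, both sides of (WF) are obtained by cutting the last $k$ letters off $N(x)N(y)$.
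\end{proof}

For a finite system, $\E$ is finite, so Theorem \ref{Resolution} contains the Anick--Groves--Squier theorem. If all left sides have length $2$, then for $k=1$ the unstable pairs of letters are the left sides, and we obtain the cells of \cite{Brown}.

\begin{Prop}\label{Cubic}
Let $(M,\E,\eta)$ be factorable for the word length, with $\E$ finite. Then every finitely presented group which is a retract of $M$ has at most cubic Dehn function.
\end{Prop}

\begin{proof}
Write $\pi(w)$ for the $*$-product of the letters of a word $w$. Given $w$ of length $p$, apply the relations $ab=\overline{ab}\,(ab)'$ at all positions, from left to right. Either some step shortens the word, or we reach a word $w_1e$ of length $p$. In the second case, (WF) gives $\eta(\pi(w))=\pi(w_1)\otimes e$, and we repeat the procedure on $w_1$. If no shortening ever occurs, these identities, read backwards, show that we end with the normal form of $w$.

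So at most $p^2$ steps either shorten or normalise $w$, and at most $p^3$ steps normalise it. The retraction maps the finitely many relations used to finitely many relations of the group, and the claim follows.
\end{proof}

\begin{example}
The group $G=BS(1,2)$ has a finite convergent rewriting system and exponential Dehn function \cite[Section 7.4]{Epstein}. It is thus factorable for a norm and a finite $\E$, but not for the word length of any finite generating set.

Factorability passes to products $M_1\times M_2$. One uses the product order on $\Gamma_1\times\Gamma_2$, and splits a letter off the second component unless that component is $1$. The axioms then follow from those of the factors. Take $M_1=G$, and let $M_2$ be the factorable monoid from the appendix of \cite{HO}. Theorem \ref{Resolution}(a) applies to $G\times M_2$ with finite $\E$. By Proposition \ref{Cubic}, the theorem of \cite{HO} does not apply for any finite generating set. The associated rewriting system contains that of $M_2$, so it is not noetherian either.
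\end{example}

We do not decide whether every factorable monoid with finite $\E$ admits some other finite complete rewriting system (cf.\ \cite{GS}).

\section{Quadratic Normalisation with Infinitely Generated Homology}\label{SecCounter}

We use the description of quadratic normalisations by rewriting systems from \cite{DG}.

\begin{Definition}
A \textbf{quadratic normalisation} is a rewriting system whose rules replace words of length two by irreducible words of length two, such that every word rewrites to an irreducible one and every equivalence class contains only one irreducible word. It is of \textbf{class $(m,n)$} if every word of length three becomes irreducible after $m$ alternating steps starting with the left pair, and also after $n$ alternating steps starting with the right pair. Steps which change nothing are counted.
\end{Definition}

We first explain the idea of the example. Two particles move on a tape between two walls. They are reflected at the walls, they pass each other when they meet head-on, and they disappear when one catches up with the other. One can always make them disappear, but one can also let them circulate forever. This motion produces a homology class for each length of the tape. The non-terminating example of Dehornoy and Guiraud \cite{DG} has a cycle of this kind in words of length four, and it was our starting point.

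Consider the directed graph whose vertices are two symbols $p,q$ and the four subsets $I\subset\{1,2\}$, with the following labelled edges:
\begin{gather*}
z\colon I\to I,\qquad l_i,r_i\colon I\to I\cup\{i\}\quad(i\in\{1,2\}\setminus I),\qquad o\colon\emptyset\to\{1,2\},\\
a_1,a_2\colon p\to\emptyset,\qquad b_1,b_2\colon\{1,2\}\to q.
\end{gather*}
Our alphabet is the set of these $17$ edges. We call $a_1,a_2,b_1,b_2$ the \emph{walls}. A path is determined by its initial vertex and its labels, and we only write the labels.

The rules replace a path of length two by a path with the same endpoints. For $\{i,j\}=\{1,2\}$, $a\in\{a_1,a_2\}$ and $b\in\{b_1,b_2\}$, they are
\begin{gather}
r_iz\to zr_i,\qquad zl_i\to l_iz,\qquad oz\to zo,\qquad r_il_j\to l_jr_i,\label{Move}\\
l_il_j\to zo,\qquad r_ir_j\to zo,\label{Vanish}\\
al_i\to ar_i,\label{LeftWall}\\
r_ib\to l_ib.\label{RightWall}
\end{gather}
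No rule applies to two letters which do not form a path. All right sides are irreducible. Let $M$ be the monoid presented by these rules.

Every word splits uniquely into maximal paths. The rules act on these separately, and preserve their lengths, endpoints and walls. For a path $w$ without walls, put
\[
\lambda(w)=(\text{number of labels }l_1)-(\text{number of labels }l_2).
\]
This number is additive under concatenation. It is invariant under \eqref{Move} and \eqref{Vanish}, so it depends only on the element of $M$ represented by $w$.

\begin{Prop}
These rules form a quadratic normalisation of class $(4,4)$.
\end{Prop}

\begin{proof}
It suffices to consider paths. In an irreducible path, a label $l_i$ can only come first, a label $r_i$ can only come last, and $o$ can only be followed by a wall. So the irreducible paths have the forms
\[
(a)z^n(b),\qquad l_iz^n(b),\qquad (a)z^nr_i,\qquad l_iz^nr_j,\qquad (a)z^no(b),
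\]
where the letters in brackets are optional. The endpoints determine which indices are added along the path. If there is a wall, then length, endpoints and walls leave only one of these forms. If there is none, the remaining possibilities are distinguished by $\lambda$. Hence each class contains at most one irreducible word.

Next, the system becomes noetherian if either \eqref{LeftWall} or \eqref{RightWall} is omitted. Indeed, \eqref{Vanish} and the remaining reflection can then be used only finitely often. The rules \eqref{Move} remove inversions for the order $l<z<r<o$ on labels. In particular, every path which does not begin with a wall rewrites to an irreducible one.

If a path begins with a wall $a$, apply all rules except \eqref{RightWall} for as long as possible. The result contains no $l_i$. If it ends with a wall $b$, it contains either $o$ and no $r_i$, or both $r_1$ and $r_2$. The latter is impossible, since the first of these two labels would be followed by $z$ or by the second. So \eqref{RightWall} does not apply, and the result is irreducible.

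It remains to check the class. After the first step, a word of length three has at most one reducible pair. We have to show that three more steps suffice. Omitting indices, every path of length three with exactly one reducible pair occurs in the following list:
\[
\begin{array}{l@{\qquad}l}
rzz\to zrz\to zzr, & zzl\to zlz\to lzz,\\
azl\to alz\to arz\to azr, & rzb\to zrb\to zlb\to lzb,\\
rzr\to zrr\to zzo, & lzl\to llz\to zoz\to zzo,\\
zrl\to zlr\to lzr, & rlz\to lrz\to lzr,\\
arl\to alr\to arr\to azo, & rlb\to lrb\to llb\to zob,\\
ozz\to zoz\to zzo, & aoz\to azo,\qquad ozb\to zob.
\end{array}
\]
Each chain has at most three steps and ends with an irreducible word.
\end{proof}

\begin{Theorem}\label{Counterexample}
The group $H_3(M;\Z)$ has infinite rank. In particular, $M$ is neither of type left $\FP_3$ nor of type right $\FP_3$.
\end{Theorem}

\begin{proof}
We exhibit cycles and dual cocycles in the reduced bar complex. As the rules preserve length, a product of non-trivial elements of $M$ is non-trivial.

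For $n\geq2$, consider the paths $u_n=l_1z^{n-2}r_2$ and $v_n=z^{n-1}o$ from $\emptyset$ to $\{1,2\}$. Reflecting one particle and letting it catch up with the other shows that
\[
a_ku_n=a_kv_n,\qquad u_nb_k=v_nb_k\qquad(k=1,2)
\]
in $M$. Expand
\[
\zeta_n=[\,a_1-a_2\mid u_n-v_n\mid b_1-b_2\,]
\]
multilinearly. The two inner faces of this chain vanish by the identities above. The two outer faces vanish because the coefficients of $a_1-a_2$ and of $b_1-b_2$ sum to zero. So $\zeta_n$ is a cycle.

An \emph{$n$-segment} of a word is an occurrence of a path of length $n+2$ which begins with $a_1$ and ends with $b_1$. The positions of the $n$-segments are not changed by the rules. For non-trivial $x,y,w\in M$, concatenate representing words, and put
\[
\phi_n[x|y|w]=\begin{cases}\lambda(y)&\text{if some $n$-segment begins in $x$ and ends in $w$,}\\0&\text{otherwise.}\end{cases}
\]
In the first case the segment is unique and $y$ is a path without walls, so $\phi_n$ is well defined. Its coboundary takes on $[x_1|x_2|x_3|x_4]$ the value
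\begin{multline*}
\phi_n[x_2|x_3|x_4]-\phi_n[x_1x_2|x_3|x_4]+\phi_n[x_1|x_2x_3|x_4]\\
-\phi_n[x_1|x_2|x_3x_4]+\phi_n[x_1|x_2|x_3].
\end{multline*}
We collect the contributions of each $n$-segment of $x_1x_2x_3x_4$. Only three kinds contribute.
\begin{enumerate}
\item A segment from $x_1$ to $x_3$ gives $-\lambda(x_2)+\lambda(x_2)=0$.
\item A segment from $x_2$ to $x_4$ gives $\lambda(x_3)-\lambda(x_3)=0$.
\item A segment from $x_1$ to $x_4$ gives $-\lambda(x_3)+\lambda(x_2x_3)-\lambda(x_2)=0$.
\end{enumerate}
Hence $\phi_n$ is a cocycle.

Finally, $\phi_m(\zeta_n)=0$ for $m\neq n$, while $\phi_n(\zeta_n)=\lambda(u_n)-\lambda(v_n)=1$. The classes of the $\zeta_n$ are therefore linearly independent.
\end{proof}

\begin{Cor}\label{Threshold}
The following statements are equivalent:
\begin{enumerate}
\item For every quadratic normalisation of class $(m,n)$, the homology of its monoid is computed by a complex whose basis in degree $k$ consists of the words of length $k$ with all consecutive pairs reducible.
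\item Every quadratic normalisation of class $(m,n)$ on a finite alphabet presents a monoid of type left $\FP_3$.
\item $\min(m,n)\leq3$.
\end{enumerate}
\end{Cor}

\begin{proof}
If $m,n\geq4$, the example above is of class $(m,n)$, and (1) and (2) fail by Theorem \ref{Counterexample}.

The converse is known. If three alternating steps from one side normalise all words of length three, then so do four steps from the other side. So for $\min(m,n)\leq3$, the normalisation or its mirror image is of class $(4,3)$. Its rewriting system is then convergent by \cite{DG}. Now (1) and (2) follow from \cite{Brown}, or from Proposition \ref{Rewriting} and Theorem \ref{Resolution}.
\end{proof}

\begin{remark}
Equip the monoid $M$ above with the word length, and let $x'$ be the last letter of the irreducible word for $x$. This factorization map satisfies (R), and its normal forms are closed under suffixes. Thus (WF) cannot be omitted from Theorem \ref{Resolution}, and finite range cannot be omitted from Theorem \ref{FiniteRange}. The failure of these conditions can be seen directly. For every $k\geq1$, the normal form of $a_1z^kl_1$ ends with $r_1$, whereas that of $z^kl_1$ ends with $z$.
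\end{remark}

\end{document}
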